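\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The local-global principle for isogenies of semistable abelian varieties holds exactly up to dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
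\keywords{Local-global principle, isogenies, torsion points, semistable abelian varieties, exceptional primes}
\subjclass[2020]{Primary 11G10, 11F80, Secondary 11G18, 20G40}

\begin{document}

\begin{abstract}
Let $\ell\geq 11$ be a prime unramified in a number field $K$. We prove that the local-global principles for $\ell$-isogenies and for $\ell$-torsion points hold for every semistable abelian variety over $K$ of dimension at most $4$, up to isogeny and up to an extension of $K$ unramified at all finite places. Over $\QQ$ no extension is needed. For every such $\ell$, both statements are false in each dimension $g\geq 5$. We also determine all non-dihedral failures of the principle for elliptic curves over quadratic fields, which answers a question of Banwait and Cremona.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $\ell$ be a prime. An $\ell$-isogeny is an isogeny of degree $\ell$. We say that $A$ has an $\ell$-isogeny (resp.\ a point of order $\ell$) \emph{locally} if its reduction has one over the residue field at a set of primes of density $1$. This is the case as soon as some variety $K$-isogenous to $A$ has one over $K$.

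\begin{question}\label{q:main}
Suppose that $A$ has an $\ell$-isogeny (resp.\ a point of order $\ell$) locally. Does some variety $K$-isogenous to $A$ have one over $K$?
\end{question}

The version for points is due to Lang, and Katz answered it.

\begin{theorem}[{\cite{Katz}}]
For points of order $\ell$, the answer to Question \ref{q:main} is positive if $g\leq 2$. There are counterexamples in every dimension $g\geq 3$.
\end{theorem}

The version for isogenies is due to Sutherland, and it fails already for elliptic curves. One calls $(\ell,j_0)$, with $j_0\neq 0,1728$, an \emph{exceptional pair} for $K$ if it fails for the curves over $K$ with $j$-invariant $j_0$.

\begin{theorem}[{\cite[Theorem 2]{Sutherland}}]
There is exactly one exceptional pair for $\QQ$, and its prime is $7$.
\end{theorem}

Anni \cite{Anni} bounded the exceptional primes of a number field in terms of the field, and Banwait and Cremona \cite{BC} completed the list of possible Galois images. Gajovi\'c, Hanselman and Koutsianas \cite{GHK} computed the quadratic points of $X_{D_{10}}(11)$. These are all cusps or CM points, so the principle for $11$-isogenies holds for non-CM curves over quadratic fields. For large $\ell$ the problem for elliptic curves is part of Serre's uniformity question; see \cite{Turcas} for the recent announcements on that question, which we do not use.

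No uniform statement of this kind holds for all abelian surfaces.

\begin{theorem}[{\cite{LV}}]
There are arbitrarily large primes $\ell$ for which some abelian surface over $\QQ$ violates the local-global principle for $\ell$-isogenies.
\end{theorem}

So in higher dimension some restriction on $A$ is necessary, and the natural one is semistability. The closest earlier work is that of Lombardo and Verzobio \cite{LV}, who classify the relevant subgroups in dimension $2$ and also consider semistable surfaces over $\QQ$. We determine the dimensions in which semistability restores the two principles. Below, an extension is \emph{unramified} if it is so at every finite place.

\begin{theorem}\label{thm:main}
Let $\ell\geq 11$ be a prime.
\begin{enumerate}
\item Let $K$ be a number field in which $\ell$ is unramified, and let $A/K$ be a semistable abelian variety of dimension $g\leq 4$. If $A$ has an $\ell$-isogeny (resp.\ a point of order $\ell$) locally, then there is a finite unramified extension $L/K$ such that some variety $L$-isogenous to $A$ has one over $L$.
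\item For every $g\geq 5$ there are a number field $K$ in which $\ell$ is unramified and a semistable $A/K$ of dimension $g$ with the following property. The variety $A$ has a point of order $\ell$ locally, but for no finite unramified $L/K$ does a variety $L$-isogenous to $A$ have an $\ell$-isogeny over $L$.
\end{enumerate}
\end{theorem}

Part (1) follows from a result valid in every dimension and for all reduction types away from $\ell$.

\begin{theorem}\label{thm:general}
Let $A/K$ have dimension $g$, and let $\Sigma$ be the set of finite places at which $A$ is not semistable. Let $\ell\geq\max(11,2g+3)$ be unramified in $K$ and lie below no place of $\Sigma$. Suppose that $A$ has an $\ell$-isogeny (resp.\ a point of order $\ell$) locally. Then there is a finite extension $L/K$, unramified at the finite places outside $\Sigma$, such that one of the following holds.
\begin{itemize}
\item[(a)] Some variety $L$-isogenous to $A$ has an $\ell$-isogeny (resp.\ a point of order $\ell$) over $L$.
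\item[(b)] We have $g\geq 5$, and the $G_L$-module $A[\ell]\otimes\overline{\FF}_\ell$ has a composition factor of dimension at least $5$ on which every inertia group above $\ell$ acts by scalars.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:Q}
Let $A/\QQ$ be semistable and let $\ell\geq\max(11,2g+3)$. Both versions of Question \ref{q:main} have a positive answer, unless $g\geq5$ and $A[\ell]$ has a composition factor of dimension at least $5$ that is unramified at $\ell$. In particular, they have a positive answer for all $\ell\geq 11$ when $g\leq 4$.
\end{corollary}

These results say nothing about primes that ramify in $K$, and our last result concerns such a prime. An exceptional pair is \emph{non-dihedral} if the projective mod $\ell$ image is $A_4$, $S_4$ or $A_5$. Over a quadratic field this forces $\ell=13$, $K=\QQ(\sqrt{13})$ and image $A_4$ \cite[Proposition 1.6]{BC}. Banwait and Cremona found five such pairs and asked for all of them \cite[Question 1.7]{BC}. We show that their list is complete.

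\begin{theorem}\label{thm:13}
The non-dihedral exceptional pairs over quadratic fields are the pairs $(13,j_0)$ for $\QQ(\sqrt{13})$ in which $j_0$ is one of
\[
\frac{2^4\cdot 5\cdot 13^4\cdot 17^3}{3^{13}},\qquad
-\frac{2^{12}\cdot 5^3\cdot 11\cdot 13^4}{3^{13}},\qquad
\frac{2^{18}\cdot 3^3\cdot 13^4\cdot 127^3\cdot 139^3\cdot 157^3\cdot 283^3\cdot 929}{5^{13}\cdot 61^{13}},
\]
\[
\frac{4096000}{1594323}\bigl(15996230\pm 4436419\sqrt{13}\bigr).
\]
\end{theorem}

\begin{remark}
This falls short of a full classification over quadratic fields, since we do not determine the dihedral pairs. We also do not treat the primes $\ell\leq 7$ in Theorem \ref{thm:main}.
\end{remark}

The proof of Theorem \ref{thm:general} studies the subgroup of the mod $\ell$ image generated by inertia. For semistable varieties this idea goes back to Serre \cite{Serre72}; see also \cite{ALS}. In Section \ref{sec:group} we compare this subgroup with a reductive algebraic group. Such comparisons are due to Serre, Nori \cite{Nori} and Wintenberger \cite{Wintenberger}, and we make no claim of novelty for ours. To keep the bound on $\ell$ explicit we follow \cite{GHTT} in using a theorem of Guralnick, which depends on the classification of finite simple groups. In Section \ref{sec:torus} we use an anisotropic torus to find an element with no eigenvalue in $\Fl$, provided that the representations involved are minuscule. The local structure of $A[\ell]$ then leaves no room for a non-minuscule representation below dimension $5$. The counterexamples come from the group $\Omega_5(\Fl)$ and a theorem of Moret-Bailly. Theorem \ref{thm:13} rests on the determination of $X_{S_4}(13)(\QQ)$ in \cite{BDMTV}. We need no new machine computation.

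\section{The action of inertia on $A[\ell]$}\label{sec:inertia}

Until the end of Section \ref{sec:proof}, let $A$, $K$, $\Sigma$ and $\ell$ be as in the first two sentences of Theorem \ref{thm:general}. Put $k=\overline{\FF}_\ell$, and write $\omega$ for the mod $\ell$ cyclotomic character. Let $V$ be the semisimplification of the $G_K$-module $A[\ell]$, and put $V_k=V\otimes k$.

Fix an injective homomorphism $\iota\colon k^\times\to\RR/\ZZ$, and consider the Cantor set
\[
\cC=\Bigl\{\sum_{j\geq 1}b_j\ell^{-j}: b_j\in\{0,1\}\Bigr\}\subset\Bigl[0,\frac1{\ell-1}\Bigr].
\]
We call an element of $\GL(V)$ or $\GL(A[\ell])$ \emph{narrow} if its order is prime to $\ell$ and $\iota$ maps its eigenvalues into $\cC$.

\begin{lemma}\label{lem:narrow}
Let $\lambda_1,\lambda_2,\lambda_3$ be eigenvalues of a narrow element.
\begin{enumerate}
\item Each of $\lambda_1$ and $\lambda_1/\lambda_2$ is either $1$ or of order at least $\ell-1$.
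\item If $\lambda_1\lambda_3=\lambda_2^2$, then $\lambda_1=\lambda_2=\lambda_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero element of $\RR/\ZZ$ within $1/(\ell-1)$ of $0$ has order at least $\ell-1$, which gives (1). In (2), let $x_i\in\cC$ represent $\iota(\lambda_i)$. The numbers $x_1+x_3$ and $2x_2$ lie in $[0,1)$, so they are equal. Adding in base $\ell$ involves no carries, and comparing digits gives $x_1=x_2=x_3$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $I$ be the image in $\GL(A[\ell])$ of an inertia group at a finite place $v\notin\Sigma$. If $v\nmid\ell$, then $(u-1)^2=0$ for all $u\in I$. If $v\mid\ell$, then $I$ is generated by narrow elements.
\end{lemma}

\begin{proof}
The first assertion is Grothendieck's criterion \cite[Exp.\ IX]{SGA7}.

Let $v\mid\ell$, and work over the completion $F$ of the maximal unramified extension of $\QQ_\ell$, which contains $K_v$. By \cite[Exp.\ IX]{SGA7}, $M=A[\ell]$ has submodules $M_t\subset M_f$ such that $M_t\simeq\mu_\ell^r$ and $M/M_f\simeq(\ZZ/\ell\ZZ)^r$, and such that $M'=M_f\oplus M/M_t$ extends to a finite flat group scheme. By Raynaud \cite[Corollaire 3.4.4]{Raynaud}, the characters of inertia in the semisimplification of $M\otimes k$ have the form
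\[
\theta_m^{a_0+a_1\ell+\dots+a_{m-1}\ell^{m-1}},\qquad a_i\in\{0,1\},
\]
where $\theta_m$ is the fundamental character of level $m$. Tame inertia has a topological generator $t$ with $\iota(\theta_m(t))=1/(\ell^m-1)$ for all $m$. Lift its image in the tame quotient of $I$ to an element $\tau\in I$ of order prime to $\ell$. Then $\tau$ is narrow.

Let $R$ be the normal closure of $\tau$ in $I$, so that $I/R$ is an $\ell$-group. We must show that $R=I$. Let $N$ be the kernel of the action of $I$ on $M'$. The map $\sigma\mapsto\sigma-1$ embeds $N$ in $\Hom(M/M_f,M_t)$, on which $\tau$ acts by the scalar $\omega(\tau)\neq 1$. Hence $N=[\tau,N]\subset R$. If $R\neq I$, it follows that $F(M')$ contains a cyclic extension of $F$ of degree $\ell$. That extension is wildly ramified, so its different has valuation at least $2(\ell-1)/\ell$, where $\ell$ has valuation $1$. By Fontaine \cite[Th\'eor\`eme A]{Fontaine}, the different of $F(M')/F$ has valuation less than $1+1/(\ell-1)$. This is a contradiction.
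\end{proof}

The next lemma is standard. We include a proof because $A$ need not have a polarisation of degree prime to $\ell$.

\begin{lemma}\label{lem:parity}
For any subgroup $\Delta\subset G_K$, a composition factor of the $\Delta$-module $V_k$ of odd dimension has dimension at most $g$.
\end{lemma}

\begin{proof}
A polarisation gives a symplectic form on $T_\ell A\otimes\QQ_\ell$, which $G_K$ preserves up to units. Among the stable lattices on which the form is integral, choose a maximal one $\Lambda$, and let $\Lambda^*$ be its dual. Then $\ell\Lambda^*\subset\Lambda$. Indeed, if the least $r$ with $\ell^r\Lambda^*\subset\Lambda$ were at least $2$, then $\Lambda+\ell^{r-1}\Lambda^*$ would be a larger such lattice. Therefore $M=(\Lambda^*/\Lambda\oplus\Lambda/\ell\Lambda^*)\otimes k$ has a symplectic form preserved up to scalars. By Brauer--Nesbitt it has the same composition factors as $V_k$.

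A simple $\Delta$-submodule $N\subset M$ is either non-degenerate or isotropic. In the first case $\dim N$ is even, and we pass to $N^\perp$. In the second case $M/N^\perp$ is simple of dimension $\dim N$, and we pass to $N^\perp/N$. By induction, the factors of odd dimension come in pairs of equal dimension.
\end{proof}

\section{The group generated by inertia}\label{sec:group}

Let $G\subset\GL(V)$ be generated by the images of all inertia groups at finite places outside $\Sigma$. Let $G^+\subset G$ be generated by the elements of $\ell$-power order. Both are normal in the image of $G_K$, so both act semisimply on $V_k$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:gen}
\text{$G$ is generated by narrow elements and by elements $u$ with $(u-1)^2=0$.}
\end{equation}
The generators of the second kind lie in $G^+$.

\begin{theorem}[{\cite[Theorem B]{Guralnick}}]\label{thm:gur}
Let $\ell\geq 11$ and $1<m\leq\ell-3$. Let $H\subset\GL_m(k)$ be a finite irreducible group generated by elements of order $\ell$. Unless $(\ell,m)=(11,7)$, the group $H$ is a central product of quasisimple groups of Lie type in characteristic $\ell$.
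\end{theorem}

We also use three results of Steinberg \cite{SteinbergLectures,SteinbergEnd} on a simply connected semisimple group $\bS$ over $\Fl$, with $\ell\geq 5$.
\begin{itemize}
\item $\bS(\Fl)$ is the universal central extension of its quotient by the centre.
\item Every automorphism of $\bS(\Fl)$ comes from an $\Fl$-automorphism of $\bS$.
\item Restriction is a bijection from the irreducible $\bS_k$-modules with $\ell$-restricted highest weight to the irreducible $k[\bS(\Fl)]$-modules.
\end{itemize}
Here groups over extensions of $\Fl$ are viewed over $\Fl$ by restriction of scalars, so field automorphisms are algebraic.

\begin{lemma}\label{lem:envelope}
There are a simply connected semisimple group $\bS$ over $\Fl$, possibly trivial, and an $\Fl$-homomorphism $\rho\colon\bS\to\GL(V)$ with finite kernel such that:
\begin{enumerate}
\item $\rho(\bS(\Fl))=G^+$, and $V_k$ is a direct sum of restricted irreducible $\bS_k$-modules;
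\item for each $\gamma\in G$ there is a unique $\Fl$-automorphism $a_\gamma$ of $\bS$ with $\gamma\rho(s)\gamma^{-1}=\rho(a_\gamma(s))$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dim V\leq\ell-3$, non-trivial elements of $\ell$-power order have order $\ell$. So Theorem \ref{thm:gur} applies to the image of $G^+$ on each non-trivial irreducible summand $U$ of $V_k$. The exception does not arise: $\ell=11$ forces $g\leq4$, and then Lemma \ref{lem:parity} excludes $\dim U=7$.

The image of $G^+$ in $\prod_U\PGL(U)$ is thus a subdirect product of simple groups of Lie type in characteristic $\ell$, hence a direct product of such groups. The kernel is central of order prime to $\ell$. As $G^+$ is generated by elements of order $\ell$, it is perfect. It is therefore a central quotient of some $\bS(\Fl)$.

Extend the action of $\bS(\Fl)$ on $V_k$ to an action $\rho$ of $\bS_k$ that is a direct sum of restricted irreducibles. The groups $\rho(\bS_k)$ and $G^+$ have the same commutant. Any two such extensions are conjugate by an element of this commutant, so $\rho$ is unique. In particular $\rho$ is defined over $\Fl$. Its kernel contains no $\Fl$-simple factor of $\bS$, so it is finite.

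Conjugation by $\gamma\in G$ lifts from $G^+$ to $\bS(\Fl)$, and so comes from an $\Fl$-automorphism $a_\gamma$. Then $s\mapsto\gamma^{-1}\rho(a_\gamma(s))\gamma$ is another extension of the above kind, and hence equals $\rho$. The automorphism $a_\gamma$ is unique because $\bS$ is connected and $\ker\rho$ is finite.
\end{proof}

\begin{lemma}\label{lem:inner}
Every $a_\gamma$ is inner. Thus $\gamma\mapsto a_\gamma$ is a homomorphism $a\colon G\to\bS^{\ad}(\Fl)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gen} it suffices to treat a narrow element $\tau$. The automorphism $a_\tau$ has order prime to $\ell$, so it stabilises a Borel subgroup of $\bS_k$ and a maximal torus $T$ in it \cite[Theorem 7.5]{SteinbergEnd}. It permutes the simple roots, and we must show that it fixes them.

Suppose that the permutation has a cycle of length $r\geq 2$, necessarily prime to $\ell$. Then $x^r-1$ divides the characteristic polynomial of $\tau$ acting by conjugation on
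\[
\operatorname{Lie}\rho(T)=X_*(\rho(T))\otimes k\subset\operatorname{End}(V_k).
\]
So every $r$-th root of unity is a quotient of two eigenvalues of $\tau$. One of these roots of unity is mapped by $\iota$ into $[1/3,2/3]$, which is impossible as $\tau$ is narrow.
\end{proof}

Let $\Gamma$ be the centraliser of $\rho(\bS(k))$ in $G\cdot\rho(\bS(k))$. By Lemma \ref{lem:inner}, every $\gamma\in G$ can be written as
\begin{equation}\label{eq:decomp}
\gamma=\rho(s_\gamma)c_\gamma,\qquad s_\gamma\in\bS(k)\text{ a lift of }a_\gamma,\quad c_\gamma\in\Gamma.
\end{equation}
The proof of the next statement is the classical commutator argument of Frobenius.

\begin{proposition}\label{prop:abelian}
The group $\Gamma$ is finite abelian, of order prime to $\ell$.
\end{proposition}

\begin{proof}
The group $Z=\Gamma\cap\rho(\bS(k))$ is the centre of $\rho(\bS(k))$. It is central in $\Gamma$ and finite of order prime to $\ell$, and $\Gamma/Z$ is a quotient of $G/G^+$. So $\Gamma$ is finite of order prime to $\ell$. By \eqref{eq:gen} it is generated by $Z$ and the $c_\tau$ with $\tau$ narrow.

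Write $V_k=\bigoplus_U U\otimes M_U$, where the $U$ are distinct irreducible $\bS_k$-modules and $\Gamma$ acts on the $M_U$. It suffices to show that $c_\tau$ and $c_{\tau'}$ commute on each $M_U$ when $\tau,\tau'$ are narrow. Multiplying the eigenvalues of $c_\tau$ on $M_U$ by a fixed eigenvalue of $s_\tau$ on $U$ gives eigenvalues of $\tau$. Hence $\iota$ maps them into an interval of length $1/(\ell-1)\leq 1/10$.

Using $e^{2\pi i\iota}$, lift $M_U$ to a unitary complex representation of $\Gamma$ with the same kernel. After multiplication by scalars of modulus $1$, the images $x,y$ of $c_\tau,c_{\tau'}$ satisfy $\|x-1\|,\|y-1\|\leq\pi/10<1/2$ in operator norm. Put $y_0=y$ and $y_{i+1}=xy_ix^{-1}y_i^{-1}$. Then
\[
\|y_{i+1}-1\|\leq 2\|x-1\|\,\|y_i-1\|.
\]
The $y_i$ with $i\geq1$ lie in a finite group, so $y_i=1$ for large $i$.

Suppose that $x$ commutes with $y_{i+1}$. Then it commutes with $x'=y_ixy_i^{-1}$. Let $w$ be a common eigenvector, with $xw=\lambda w$ and $x'w=\lambda'w$. The vector $y_i^{-1}w$ is a $\lambda'$-eigenvector of $x$. It is not orthogonal to $w$, because $\|y_i-1\|<1$. Hence $\lambda=\lambda'$. Thus $x=x'$, that is, $x$ commutes with $y_i$. By descending induction $x$ commutes with $y$.
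\end{proof}

We can therefore fix a decomposition of $V_k$ into irreducible $\bS_k$-modules $W$, on each of which $\Gamma$ acts by scalars. We call these the \emph{constituents}. By \eqref{eq:decomp} they are stable under $G$, and they are irreducible already under $G^+$.

\section{Elements without rational eigenvalues}\label{sec:torus}

Write $\bS=\prod_i\bS_i$ as a product of $\Fl$-simple groups. For a character $\mu$ of a maximal torus of $\bS_{i,k}$, put $\|\mu\|=\max_\alpha|\langle\mu,\alpha^\vee\rangle|$, where $\alpha$ runs over the roots. This is a norm with integer values, invariant under the automorphisms of the root system.

Call a constituent $W$ \emph{good} if $\dim W=1$, or if some $\bS_i$ acts non-trivially on $W$ with all weights of norm at most $1$. In the second case the highest weight is minuscule, so it lies outside the root lattice. All weights of $\bS_i$ on $W$ then have norm exactly $1$.

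\begin{proposition}\label{prop:derangement}
Suppose that all constituents are good.
\begin{enumerate}
\item If every element of $G$ has an eigenvalue in $\Fl$, then $G$ stabilises a line in $V$.
\item If every element of $G$ has the eigenvalue $1$, then $G$ fixes a non-zero vector of $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\bS_i$ has an anisotropic maximal torus $\bT_i$ over $\Fl$, for example the one attached to a twisted Coxeter element \cite[\S7]{Springer}. Frobenius acts on its character group $X_i$ as $\ell\phi$, where $\phi$ is an automorphism of the root system with no non-zero fixed vector. Moreover
\[
\Hom(\bT_i(\Fl),k^\times)=X_i/(\ell\phi-1)X_i.
\]
A non-zero element of $(\ell\phi-1)X_i$ has norm at least $\ell-1$. Let $\mu\in X_i$ have norm $1$. Then its class in the quotient has order at least $\ell-1$. The class of $(\ell-1)\mu$ equals that of $\phi^{-1}\mu-\mu$, which is a non-zero vector of norm at most $2$. So this class has order at least $(\ell-1)/2$.

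Put $\bT=\prod_i\bT_i$, let $\bT^{\ad}$ be its image in $\bS^{\ad}$, and let $D=a^{-1}(\bT^{\ad}(\Fl))\subset G$. Then
\[
\rho(\bT(\Fl))\subset D\subset\rho(\bT(k))\,\Gamma,
\]
so $V_k$ is a sum of $2g$ characters $\nu$ of $D$. By Lang's theorem, $\bS^{\ad}(\Fl)$ is the product of $\bT^{\ad}(\Fl)$ and the image of $\bS(\Fl)$. Hence $G=DG^+$.

Suppose that $\nu$ occurs in a constituent of dimension greater than $1$. Restricting to a suitable $\bT_i(\Fl)$ shows that $\nu$ has order at least $\ell-1$, and that $\nu^{\ell-1}$ has order at least $(\ell-1)/2$.

Otherwise $\nu$ is the restriction of a character $\psi$ of $G$ occurring in $V_k$. This character is trivial on $G^+$, so $\nu(D)=\psi(G)$, and this group is generated by the $\psi(\tau)$ with $\tau$ narrow. Both $\psi(\tau)$ and $\psi(\tau)^\ell$ are eigenvalues of $\tau$. By Lemma \ref{lem:narrow}(1), $\nu$ has order at least $\ell-1$ unless $\psi=1$. Likewise $\nu^{\ell-1}$ has order at least $\ell-1$ unless $\psi$ takes values in $\Fl$.

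Assume that $G$ stabilises no line in $V$. Then no such $\psi$ takes values in $\Fl$, so each group $\ker\nu^{\ell-1}$ has index at least $(\ell-1)/2>g$ in $D$. The character $\nu^\ell$ also occurs in $V_k$, differs from $\nu$ and gives the same kernel. So there are at most $g$ such kernels, and they do not cover $D$. An element outside all of them has no eigenvalue in $\Fl$. This proves (1).

Assume that $G$ fixes no non-zero vector. Then each of the $2g$ groups $\ker\nu$ has index at least $\ell-1>2g$, so they do not cover $D$. This proves (2).
\end{proof}

It remains to describe the constituents that are not good. We use Premet's theorem \cite{Premet}: for $\ell\geq5$, a restricted irreducible module has the same set of weights as the irreducible module in characteristic $0$ with the same highest weight. In particular, its root strings are unbroken.

\begin{proposition}\label{prop:bad}
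Let $W$ be a constituent that is not good. Then every narrow element of $G$ acts on $W$ by a scalar, $\dim W\geq 5$, and $g\geq 5$.
\end{proposition}

\begin{proof}
Let $\bS_i$ be any factor acting non-trivially on $W$; there is one because $\dim W>1$. Some simple factor $\bH$ of $\bS_{i,k}$ has a weight of norm at least $2$ on $W$. Write $W=W_{\bH}\otimes W'$, where $W_{\bH}$ is a restricted irreducible $\bH$-module and the other simple factors act on $W'$. Frobenius permutes the simple factors of $\bS_{i,k}$ transitively. Therefore
\begin{equation}\label{eq:component}
\text{a non-trivial element of $\bS_i^{\ad}(\Fl)$ has a non-trivial component in $\bH^{\ad}(k)$.}
\end{equation}
If $\bH$ is simply laced, we regard all its roots as both short and long. The highest coroot is the coroot of a short root, and the short roots are conjugate under the Weyl group. So for every short root $\beta$ of $\bH$ there is a weight $\mu$ of $W_{\bH}$ with $\langle\mu,\beta^\vee\rangle\geq2$. Then $\mu$, $\mu-\beta$ and $\mu-2\beta$ are all weights.

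Let $\tau\in G$ be narrow. The element $s_\tau$ of \eqref{eq:decomp} is semisimple, and we take weights and roots with respect to a maximal torus containing it. For each short root $\beta$ of $\bH$, the three weights above give eigenvalues of $\tau$ of the form
\[
\lambda,\qquad\lambda\beta(s_\tau)^{-1},\qquad\lambda\beta(s_\tau)^{-2}.
\]
Lemma \ref{lem:narrow}(2) gives $\beta(s_\tau)=1$. The short roots generate the root lattice, so $a_\tau$ has trivial component in $\bH^{\ad}$. By \eqref{eq:component} its component in $\bS_i^{\ad}$ is trivial. This holds for every $\bS_i$ acting non-trivially on $W$, so $\tau$ acts on $W$ by a scalar.

The map $G\to\bS_i^{\ad}(\Fl)$ is non-trivial, and we have just seen that it kills the narrow elements. By \eqref{eq:gen} it is non-trivial on some $u\in G^+$ with $(u-1)^2=0$. Lift $u$ to a unipotent element of $\bS(\Fl)$. By \eqref{eq:component} its component $u_{\bH}$ in $\bH(k)$ is non-trivial. On $W$ we have $u=u_{\bH}\otimes u'$ with $u'$ unipotent. Restricting to $W_{\bH}\otimes w'$, for a non-zero vector $w'$ fixed by $u'$, shows that $(u_{\bH}-1)^2=0$ on $W_{\bH}$. The closure of a non-trivial unipotent class contains the long root elements. Hence these satisfy the same identity on $W_{\bH}$.

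Let $\alpha$ be a long root, and let $m$ be the maximum of $\langle\mu,\alpha^\vee\rangle$ over the weights of $W_{\bH}$. Root strings are unbroken, so $m+1\leq\dim W_{\bH}<\ell$. The group $\SL_2$ attached to $\alpha$ therefore has $\operatorname{Sym}^m$ as a composition factor. A root element acts on $\operatorname{Sym}^m$ with a single Jordan block, so $m\leq 1$.

It follows that $\bH$ has two root lengths, and $W_{\bH}$ is a non-trivial restricted irreducible module that is not minuscule. The only such modules of dimension at most $8$ are the $5$-dimensional module of $B_2$ and the $7$-dimensional modules of $B_3$ and $G_2$ \cite{Lubeck}. Hence $\dim W\geq 5$. If $g\leq4$, then $\dim W\leq 8$, so $W=W_{\bH}$ has dimension $5$ or $7$. This contradicts Lemma \ref{lem:parity}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
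Let $L$ be the fixed field of the preimage of $G$ in $G_K$. Then $L/K$ is unramified at the finite places outside $\Sigma$, and $G_L$ has image $G$. By the Chebotarev density theorem, every element of $G$ has an eigenvalue in $\Fl$ (resp.\ the eigenvalue $1$).

If some constituent is not good, then (b) holds by Proposition \ref{prop:bad} and Lemma \ref{lem:local}. Otherwise Proposition \ref{prop:derangement} gives $G_L$-submodules $M_1\subset M_2\subset A[\ell]$ with $M_2/M_1$ of order $\ell$ (resp.\ of order $\ell$ with trivial action). The group $M_2/M_1$ is an $L$-rational subgroup of $A/M_1$, so (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Here $\Sigma=\emptyset$, so $L=\QQ$ by Minkowski's theorem. In case (b), inertia at $\ell$ acts on the given factor through a character. This character is invariant under conjugation by Frobenius, so it is a power of $\omega$. By Lemma \ref{lem:local} it is $1$ or $\omega$. Since $V\simeq V^*\otimes\omega$, in either case some factor of the same dimension is unramified at $\ell$.
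\end{proof}

Theorem \ref{thm:main}(1) is the case $\Sigma=\emptyset$, $g\leq4$ of Theorem \ref{thm:general}. For part (2) we need the following result, and $A$ and $K$ are now to be constructed.

\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]\label{thm:MB}
Let $Y/\QQ$ be a smooth geometrically connected variety. For each $p$ in a finite set of primes, let $U_p\subset Y(\QQ_p)$ be open and non-empty. Then there are a number field $K_0$ in which these primes split completely, and a point of $Y(K_0)$ that lies in $U_p$ under every embedding $K_0\to\QQ_p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put $n=12\ell$. Let $\tilde Y/\QQ$ be the fine moduli space of principally polarised abelian varieties $B$ of dimension $5$ with a symplectic isomorphism $(\ZZ/n\ZZ)^5\times\mu_n^5\simeq B[n]$. It is smooth, quasi-projective and geometrically connected.

Let $\Omega=\Omega_5(\Fl)$ be the commutator subgroup of $\mathrm{SO}_5(\Fl)$. It is a non-abelian simple group and acts irreducibly on $\Fl^5$. Let $x\in\Omega$ act by $\operatorname{diag}(x,{}^tx^{-1})$ on the $\ell$-part of the level structure, and trivially on the $12$-part. Level $12$ structures are rigid, so $\Omega$ acts freely on $\tilde Y$, and the universal family descends to $Y=\tilde Y/\Omega$. Over a field $F$ of characteristic $0$, a point $y\in Y(F)$ gives a homomorphism $r_y\colon G_F\to\Omega$, defined up to conjugacy, and an abelian variety $B_y/F$ with
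\[
B_y[12]\simeq(\ZZ/12\ZZ)^5\times\mu_{12}^5,\qquad B_y[\ell]\simeq r_y\oplus(r_y\otimes\omega).
\]
The class of $r_y$ is locally constant on $Y(\QQ_p)$. We impose three kinds of local conditions, writing $E_q$ for the Tate curve with parameter $q$.

\begin{enumerate}
\item Put $U_\ell=Y(\QQ_\ell)$. It is non-empty, as the variety $E_q^5$ with $q=\ell^n$ shows.

\item Choose a prime $p\equiv1\pmod n$, and let $U_p$ be the set of $y$ with $r_y$ ramified. To see that it is non-empty, take a long root element $x\in\Omega$ and put $u=\operatorname{diag}(x,{}^tx^{-1})$. Then $(u-1)^2=0$, so $u$ is conjugate in $\mathrm{Sp}_{10}(\Fl)$ to $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b$ diagonal. Take $B=\prod_{i=1}^5E_{p^{e_i}}$, where the $e_i$ are positive multiples of $12$. The Galois action on $B[12]$ is trivial, and the action on $B[\ell]$ factors through $\operatorname{Gal}(\QQ_p(p^{1/\ell})/\QQ_p)$. For suitable classes of the $e_i$ modulo $\ell$, a generator acts as $u$ in some symplectic basis. This gives a point of $U_p$.

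\item For each $\gamma\in\Omega$ choose a further prime $p_\gamma$, all distinct. Let $U_{p_\gamma}$ be the set of $y$ for which the image of $r_y$ contains a conjugate of $\gamma$. Since $\tilde Y$ is geometrically connected, the Lang--Weil estimates and Hensel's lemma show that this set is non-empty when $p_\gamma$ is large.
\end{enumerate}

Let $y\in Y(K_0)$ be given by Theorem \ref{thm:MB}. The image of $r_y$ meets every conjugacy class of $\Omega$, so $r_y$ is surjective. It is ramified above $p$, where the image of inertia is unipotent.

Choose an elliptic curve $E/\QQ$ with good supersingular reduction at $\ell$, and put
\[
K=K_0(E[12]),\qquad A=B_y\times E^{g-5}.
\]
The prime $\ell$ is unramified in $K$. The field $K$ contains $\mu_{12}$, so $A[12]$ is $K$-rational. Hence $A/K$ is semistable by Raynaud's criterion \cite[Exp.\ IX, 4.7]{SGA7}. The extension $K/K_0$ is solvable of degree prime to $\ell$, so $r_y$ remains surjective and ramified over $K$. Every element of $\mathrm{SO}_5(\Fl)$ has the eigenvalue $1$, so $A$ has a point of order $\ell$ locally.

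Let $L/K$ be finite and unramified. Then $G_L$ contains all inertia groups of $G_K$ at finite places. Their images under $r_y$ generate a non-trivial normal subgroup of $\Omega$, so $r_y(G_L)=\Omega$. Moreover, inertia above $\ell$ acts irreducibly on $E[\ell]$ \cite[\S1.11]{Serre72}. So every composition factor of the $G_L$-module $A[\ell]$ has dimension $5$ or $2$. An $L$-isogenous variety has the same composition factors, and hence has no $\ell$-isogeny over $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:13}}

Let $K=\QQ(\sqrt{13})$, let $\chi$ be its quadratic character, and denote conjugation by a bar. We take the following facts from \cite{BC}. The pairs in question come from $K$-points of $C=X_{S_4}(13)$, which is the smooth plane quartic
\begin{multline*}
4X^3Y-3X^2Y^2+3XY^3-X^3Z+16X^2YZ-11XY^2Z\\
+5Y^3Z+3X^2Z^2+9XYZ^2+Y^2Z^2+XZ^3+2YZ^3=0.
\end{multline*}
It has four known rational points, as well as the points $Q=(3+\sqrt{13}:0:2)$ and $\bar Q$. One of these six points has $j=0$, and the other five give the exceptional pairs of Theorem \ref{thm:13}. The Jacobian $J$ of $C$ is $\QQ$-isogenous to the abelian threefold attached to the newform
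\[
f=q-(\eta+1)q^2+(1-\eta^2)q^3+\cdots\in S_2(\Gamma_0(169)),\qquad \eta^3+\eta^2-2\eta-1=0.
\]
The twist $f\otimes\chi=\sum b_nq^n$ is a newform of level $169$ with Atkin--Lehner eigenvalue $-1$.

By \cite{BDMTV}, $C(\QQ)$ consists of the four known points. To pass from $\QQ$ to $K$ we use the standard device of considering the class of $P-\bar P$.

\begin{lemma}\label{lem:seven}
The group $J(K)^-=\{z\in J(K):\bar z=-z\}$ has order $7$ and is generated by $\delta=[Q-\bar Q]$.
\end{lemma}

\begin{proof}
This group is $J^\chi(\QQ)$, where $J^\chi$ is the quadratic twist. We have $b_2=\eta+1$ and $b_3=1-\eta^2$, and both are positive for $\eta=2\cos(4\pi/7)$. Deligne's bound gives $|b_n|\leq 2n$. With $t=e^{-2\pi/13}\in(0.616,0.617)$ we obtain
\[
\tfrac12L(f\otimes\chi,1)=\sum_{n\geq1}\frac{b_n}{n}t^n>0.78-\frac{2t^4}{1-t}>0.
\]
Hence $J^\chi(\QQ)$ is finite \cite{KL}. It injects into $J^\chi(\FF_3)$, whose order is the norm of $4-b_3=3+\eta^2$, namely $91$. Having odd order, it also injects into $J^\chi(\FF_2)$, whose order is the norm of $3-b_2=2-\eta$, namely $7$. Finally $\delta\neq0$, because $C$ has positive genus.
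\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:13}]
Let $P\in C(K)$. By Lemma \ref{lem:seven}, after possibly exchanging $P$ and $\bar P$, we have $[P-\bar P]=m\delta$ with $0\leq m\leq3$. If $m=0$, then $P$ is rational. If $m=1$, then $P+\bar Q\sim\bar P+Q$, and so $P=Q$ because $C$ is not hyperelliptic.

To exclude $m=2,3$ we reduce modulo $3$, which splits in $K$. The reduction has affine equation
\[
h(x,y)=x^3y-x^3+x^2y+xy^2-y^3+y^2+x-y=0.
\]
It is smooth at its two points at infinity. At an affine singular point, $h_x=0$ would give $x=y+y^{-1}$. The equations $h_y=h=0$ would then give a common root of $y^6-y^4+y+1$ and $y^7+y^5-y^2+y-1$, which are coprime over $\FF_3$. So the reduction is a smooth quartic.

Choose the prime above $3$ so that $Q,\bar Q$ reduce to $Q_+=(1,0)$ and $Q_-=(-1,0)$. The tangent lines at these points are $y=1-x$ and $y=1+x$, since
\begin{equation}\label{eq:tangents}
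h(x,1-x)=-(x-1)^4,\qquad h(x,1+x)=(x+1)^2(x^2-x-1).
\end{equation}
If $R,R'\in C(\FF_3)$ are the reductions of $P,\bar P$, then $mQ_++R'\sim mQ_-+R$.

Suppose that $m=2$. These two divisors are distinct, so they span a pencil of degree $3$. On a smooth plane quartic, such a pencil is cut out by the lines through a point of the curve. Both tangent lines therefore pass through that point. But they meet at $(0,1)$, and $h(0,1)=-1$.

Suppose that $m=3$. By \eqref{eq:tangents} the divisor $4Q_+$ is canonical, so $R'$ is a base point of $|4Q_++R'|$. Since $3Q_-+Q_++R$ belongs to this system, $3Q_-+Q_++R-R'$ is an effective canonical divisor, that is, a line section. It contains $2Q_-$, so the line is the tangent at $Q_-$. It is also supported on $C(\FF_3)$. This contradicts \eqref{eq:tangents}, because $x^2-x-1$ is irreducible over $\FF_3$.

Hence $C(K)=C(\QQ)\cup\{Q,\bar Q\}$, and the theorem follows.
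\end{proof}

\end{document}
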